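\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sG}{{\mathcal{G}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sM}{{\mathcal{M}}}
\newcommand{\sN}{{\mathcal{N}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sR}{{\mathcal{R}}}
\newcommand{\sS}{{\mathcal{S}}}
\newcommand{\sX}{{\mathcal{X}}}
\newcommand{\sY}{{\mathcal{Y}}}
\newcommand{\hY}{{\widehat{\mathcal{Y}}}}
\newcommand{\tM}{{\widetilde{\mathcal{M}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
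\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Stratifications of singular Levi-flat varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper settles the question of whether a singular real-analytic Levi-flat hypersurface can be stratified by Levi-flat manifolds. We show that a Levi-flat variety of any codimension in $\C^n$ locally has a Whitney stratification by CR submanifolds, each of which is Levi-flat or lies locally in a complex submanifold of codimension 2. Hence Levi-flat stratifications exist when $n\le 3$. For every $n\ge 4$ we construct an algebraic Levi-flat hypersurface that has none. We determine exactly which CR manifolds can be forced to appear as strata of a Levi-flat hypersurface: at a general point, they are the holomorphic pullbacks of real algebraic manifolds. We also prove that every germ of a Levi-flat hypersurface is nevertheless a finite disjoint union of Levi-flat manifolds, and deduce that umbrella handles are Levi-flat.
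\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $M$ be a real-analytic CR submanifold of $\C^n$. We say that $M$ is \emph{Levi-flat} when $T^{1,0}M\oplus T^{0,1}M$ is integrable, or equivalently, when $M$ is locally biholomorphic to some $\R^j\times\C^k\times\{0\}$. A germ of a real-analytic subvariety is \emph{Levi-flat} if each of its irreducible components is Levi-flat wherever that component is a CR submanifold of its top dimension. If all the components have dimension $2n-1$, we call the germ a \emph{Levi-flat hypervariety}. Nothing is assumed at the points where an irreducible component has smaller dimension, the so-called umbrella handles.

By a \emph{stratification} of an $m$-dimensional real-analytic subvariety $X$ we mean a chain of closed subsets
\begin{equation}
X=X_m\supset X_{m-1}\supset\dots\supset X_{-1}=\emptyset
\end{equation}
such that each $X_j\setminus X_{j-1}$ is empty or a real-analytic submanifold of pure dimension $j$. The connected components of these submanifolds are the \emph{strata}. The stratification is \emph{Levi-flat} if all strata are Levi-flat CR submanifolds. It is a \emph{Whitney stratification} if the strata form a locally finite family and satisfy Whitney's conditions (a) and (b).

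The systematic study of singular Levi-flat hypersurfaces began with Burns and Gong \cite{BG}; see also \cite{Br,CL,PSS,SS}. Lebl \cite{L13} proved that the singular set of the closure of the top-dimensional part is Levi-flat wherever it is a CR submanifold, and left the case of umbrella handles open. Lebl, Minor, Shroff, Son, and Zhang \cite{LMSSZ} proposed finding a Levi-flat stratification. With this aim they studied the CR singular set of a diffeomorphic CR image of $\R^d\times\C^{n-d}$. They showed that it is Levi-flat at a general point if $d=2$, and also if $d=3$ apart from one undecided case. These results concern the first singular set only. A stratification must also contain the singular set of that set, its CR singular set, and so on. We answer the following questions, all of which we treat locally.
\begin{enumerate}[(i)]
\item Does a Levi-flat hypervariety have a Levi-flat stratification? For a Levi-flat variety of any codimension, which strata can be made Levi-flat?
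\item Which CR manifolds cannot be avoided as strata?
\item Is a Levi-flat hypervariety at least a finite union of Levi-flat manifolds? In particular, are its umbrella handles Levi-flat?
\end{enumerate}

In Section~\ref{section:hull} we prove that a complexified Levi-flat variety is equisingular along the smallest Levi-flat manifold containing any sufficiently large submanifold of it. This gives our main positive result (Theorem~\ref{thm:main}): \emph{a Levi-flat variety of any codimension has a Whitney stratification by CR submanifolds, each of which is Levi-flat or is locally contained in a complex submanifold of codimension~$2$.} In particular, all strata of dimension at least $2n-4$ are Levi-flat, and a Levi-flat Whitney stratification exists if $n\le3$.

We then turn to the remaining strata. Say that a real submanifold has \emph{finite rank} at a point if it has local defining functions, with independent differentials, that are finite sums $\sum\pm\abs{\Phi_j}^2$ with $\Phi_j$ holomorphic. Equivalently, it is locally the transversal preimage of a nonsingular real algebraic set under a holomorphic map. Most germs of real-analytic hypersurfaces do not have finite rank \cite{F}. In Section~\ref{section:rank} we show that every stratum of our stratification of a Levi-flat hypervariety has finite rank on a dense open subset (Theorem~\ref{thm:rank}). Dicritical singularities are allowed.

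In Section~\ref{section:decomp} we answer (iii) affirmatively (Theorem~\ref{thm:decomp} and Corollary~\ref{cor:handle}). The Levi-flat pieces that we obtain are filtered by complex subvarieties, rather than by their own dimensions.

In Section~\ref{section:failure} we show that the first two results are optimal. \emph{For every $n\ge4$ there is an algebraic Levi-flat hypervariety in $\C^n$ all of whose stratifications have a stratum of dimension $2n-5$ that is not Levi-flat} (Theorem~\ref{thm:counter}). Thus the stratification problem has a positive answer precisely when $n\le 3$. Moreover, every submanifold of finite rank is an unavoidable stratum of some Levi-flat hypervariety (Theorem~\ref{thm:universal}), which completes the answer to (ii). Section~\ref{section:examples} contains an irreducible counterexample and an example for the undecided case of \cite{LMSSZ}.

\section{Preliminaries} \label{section:prelim}

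In this section we pass to the complexification and define the stratification that we will use. Script letters other than $\sO$ and $\sR$ denote complex analytic sets. We write $(z,w)$ for the points of $\C^{n_1}\times\C^{n_2}$ and $\pi_1,\pi_2$ for the two projections. The rank of a holomorphic map on an irreducible variety means its generic rank. We use resolution of singularities and principalization of ideals; see \cite{BM}.

\begin{defn}
Let $\sM$ be a subvariety of an open subset of $\C^{n_1}\times\C^{n_2}$, and let $\sM^\circ$ be the set of regular points near which $\pi_1|_\sM$ and $\pi_2|_\sM$ have constant rank. We call $\sM$ \emph{flat} if the subbundle $\ker d\pi_1\oplus\ker d\pi_2$ of $T\sM^\circ$ is integrable.
\end{defn}

For irreducible $\sM$ it is enough to check this near one point of $\sM^\circ$. On an integral manifold both projections have constant rank. A dimension count then shows that the integral manifold through $(z,w)$ is locally a product $L\times L'$, where $L\times\{w\}$ and $\{z\}\times L'$ are the two fibers of $\sM$ through $(z,w)$.

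Let $(X,0)$ be a real-analytic germ in $\C^n$. For a small polydisc $U$ centered at $0$, its complexification is represented by a subvariety $\sX\subset U\times U$ that is invariant under $\sigma(z,w)=(\bar w,\bar z)$, and $X\cap U=\{z:(z,\bar z)\in\sX\}$. We call this set the set of \emph{real points} of $\sX$. The irreducible components of the two germs correspond to each other. For a CR submanifold, the two kernels above are $T^{0,1}$ and $T^{1,0}$ at the real points. Hence $\sX$ is flat if $(X,0)$ is Levi-flat and $U$ is small.

\begin{lemma} \label{lemma:rank}
Let $F\colon\sM\to\Omega$ be a holomorphic map of rank $r$ from an irreducible variety to a complex manifold, and let $\sY\subset\sM$ be a connected locally closed submanifold. Then $F|_\sY$ has rank at most $r$. If it has rank $r$, then every subvariety of $\Omega$ that contains $F(\sY)$ contains $F(\sM)$.
\end{lemma}

\begin{proof}
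Resolve the singularities of $\sM$. By Sard's theorem, the preimage of $\sY$ contains a manifold that is mapped submersively to $\sY$. So we may assume that $\sM$ is a connected manifold, and the first claim is clear. If the ranks agree, then $F$ has constant rank near a general point of $\sY$, and small neighborhoods of that point in $\sM$ and in $\sY$ have the same image germ. The identity theorem gives the second claim.
\end{proof}

Let $\sM$ be of pure dimension $m$. For $0\le k<m$, the \emph{polar multiplicity} $\mu_k(\sM,q)$ is the multiplicity at $q$ of the closure of the critical locus, on $\sM_{\mathrm{reg}}$, of a general linear map to $\C^{m-k+1}$. Thus $\mu_0$ is the multiplicity of $\sM$. We write $\mu=(\mu_k)_k$, with $\mu=0$ off $\sM$, and $\mu=1$ at an isolated point.

\begin{thm}[Teissier {\cite[Chapters IV and V]{T}}] \label{thm:teissier}
The numbers $\mu_k(\sM,q)$ are biholomorphic invariants of the germ $(\sM,q)$ and are additive over its branches. The sets $\{q:\mu_k(\sM,q)\ge c\}$ are subvarieties. If $\sN\subset\sM$ is a submanifold, then $(\sM_{\mathrm{reg}},\sN)$ satisfies Whitney's conditions near $q\in\sN$ if and only if $\mu(\sM,\cdot)$ is constant on $\sN$ near $q$.
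\end{thm}

Whitney's conditions follow from Verdier's condition \cite{V}, which is independent of the coordinates:
\begin{equation} \label{eq:verdier}
\dist(v,T_a\sM)\le C\abs{v}\abs{a-b}
\quad\text{for $a\in\sM_{\mathrm{reg}}$, $b\in\sN$ near $q$, and $v\in T_b\sN$.}
\end{equation}
We also put $\kappa_i(\sM,q)=\dim(T_q\sM\cap\ker d\pi_i)$, where $T_q\sM$ is the Zariski tangent space, and $\kappa=(\kappa_1,\kappa_2)$. The sets $\{\kappa_i\ge c\}$ are again subvarieties.

Given $\sX\subset U\times U$ of dimension $m$, put $\sX_m=\sX$ and define $\sX_{j-1}=\sX_j\setminus\sS_j$ recursively. Here $\sS_j$ is the set of points near which $\sX_j$ is a $j$-dimensional manifold on which $\kappa(\sX_j,\cdot)$ and all $\mu(\overline{\sS_i},\cdot)$, $i>j$, are constant. Each $\sX_j$ is a subvariety of dimension at most $j$, and $\overline{\sS_j}$ is the union of its $j$-dimensional components. By Theorem~\ref{thm:teissier}, the $\sS_j$ satisfy Whitney's conditions. The construction is local, and it commutes with $\sigma$ and with biholomorphisms of each factor.

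Suppose that $\sX$ is $\sigma$-invariant, and let $X_j$ be the set of real points of $\sX_j$. The real points of $\sS_j$ form a $j$-dimensional real manifold whose complexified tangent spaces are those of $\sS_j$. This manifold is CR because $\kappa$ is locally constant. Whitney's conditions pass to the real points, since a real vector lies in a real subspace if it lies in the complexification of that subspace. So the real-analytic subvarieties $X_j$ form a Whitney stratification by semianalytic CR submanifolds. We call it the \emph{canonical stratification}.

Fix $j\geq 1$ and $q\in\sX_{j-1}$. We say that $q'$ \emph{resembles} $q$ if, for every irreducible component $\sM$ of an $\sX_i$ with $i\ge j$ and $q\in\sM$, we have $\mu(\sM,q')=\mu(\sM,q)$, and also $\kappa(\sM,q')=\kappa(\sM,q)$ in case $\sM$ is nonsingular at $q$.

\begin{lemma} \label{lemma:resemble}
If $q'$ resembles $q\in\sX_{j-1}$ and is close enough to $q$, then $q'\in\sX_{j-1}$.
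\end{lemma}

\begin{proof}
Every component of $\sX_j$ through $q$ passes through $q'$ with the same multiplicity. In particular $q'\in\sX_j$. Suppose that $q'\in\sS_j$. Then there is only one such component $\sN$, it has dimension $j$, and it is nonsingular at $q$. The functions $\kappa(\sN,\cdot)$ and $\mu(\overline{\sS_i},\cdot)$ are constant on $\sN$ near $q'$, so at $q'$ they take their generic values on $\sN$, which are minimal. They take the same values at $q$, and so by semicontinuity they are constant on $\sN$ near $q$. Thus $q\in\sS_j$, a contradiction.
\end{proof}

\section{Equisingularity along the flat hull} \label{section:hull}

Let $\sY\subset\C^{n_1}\times\C^{n_2}$ be a connected submanifold. Near each point $q$ of a dense open subset, the projections are submersions of $\sY$ onto submanifolds $V_1$ and $V_2$, and the Lie algebra generated by the sections of $\ker d\pi_1\oplus\ker d\pi_2$ has constant rank. By the Frobenius theorem, the first integrals of this algebra are the functions of a submersion $\sY\to\C^\ell$. This submersion can be written both as $\alpha(z)$ and as $\beta(w)$, where $\alpha$ and $\beta$ are submersions on $V_1$ and $V_2$. We call the flat manifold
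\begin{equation}
\hY=\{(z,w)\in V_1\times V_2:\alpha(z)=\beta(w)\}
\end{equation}
the \emph{flat hull} of $\sY$ near $q$. If $a\in\sO(V_1)$ and $b\in\sO(V_2)$ satisfy $a(z)=b(w)$ on $\sY$, then their common value is a first integral, so $a=\phi\circ\alpha$ and $b=\phi\circ\beta$ for some $\phi$. Therefore
\begin{equation} \label{eq:hull}
a(z)=b(w)\text{ on }\sY\quad\Longrightarrow\quad a(z)=b(w)\text{ on }\hY .
\end{equation}
The following theorem is the main tool of the paper.

\begin{thm} \label{thm:hull}
Let $\sM$ be a flat variety of pure dimension, and let $\sY\subset\sM$ be a connected submanifold on which $\pi_i$ has rank at least $n_i-1$ for $i=1,2$. Then near every point $q$ of a dense open subset of $\sY$:
\begin{enumerate}[(i)]
\item \label{hull:i} $\hY\subset\sM$, and $\mu(\sM,\cdot)$ is constant on $\hY$.
\item \label{hull:ii} If $\sM$ is nonsingular at $q$, then $\kappa(\sM,\cdot)$ is constant on $\hY$.
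\end{enumerate}
\end{thm}

The idea is that near a general point of a complex hypersurface, $\sM$ is described by Puiseux series in $z$ and in $w$ separately. Its singularity gets worse only where a coefficient of one series equals a coefficient of the other, and \eqref{eq:hull} applies to such equations.

To separate the variables we need the following lemma. The idea of parametrizing the leaves by a transversal to the Segre variety is taken from Shafikov and Sukhov \cite{SS}, who used it for hypersurfaces.

\begin{lemma} \label{lemma:rect}
Let $\sM$ be flat of pure codimension $d$ near $0$. Let $\Gamma_i\subset\C^{n_i}$ be $d$-dimensional linear subspaces such that $0$ is an isolated point of $\sM\cap(\Gamma_1\times\{0\})$ and of $\sM\cap(\{0\}\times\Gamma_2)$.
\begin{enumerate}[(i)]
\item \label{rect:i} For $(z,w)\in\sM^\circ$ near $0$ there are $s\in\Gamma_1$ and $t\in\Gamma_2$, tending to $0$ with $(z,w)$, such that $(s,t),(s,w)\in\sM$, and $(z',t)\in\sM$ for all $z'$ near $z$ with $(z',w)\in\sM$.
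\item \label{rect:ii} There are germs of varieties $A_i\subset\C^{n_i}\times\Gamma_1$ of pure dimension $n_i$, finite over $\C^{n_i}$, whose fibers over $\Gamma_1$ have dimension at most $n_i-d$, such that as germs
\begin{equation} \label{eq:rect}
\sM\subset\{(z,w):(z,s)\in A_1\text{ and }(w,s)\in A_2\text{ for some }s\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose Weierstrass polydiscs for the projections along $\Gamma_1$ and $\Gamma_2$. For $(z,w)$ in a much smaller neighborhood of $0$, the fibers of $\sM$ over $w$ and over $z$ have pure codimension $d$ and are branched covers of the bases of these polydiscs. Let $L\ni z$ and $L'\ni w$ be their irreducible components through the given point. By flatness, $\sM$ contains an open subset of the irreducible variety $L\times L'$, and hence all of it. Now take $s\in L\cap\Gamma_1$ and $t\in L'\cap\Gamma_2$. This proves \eqref{rect:i}.

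Let $A_2=\{(w,s):(s,w)\in\sM\}$, and let $A_1$ be the image under $(z,s,t)\mapsto(z,s)$ of the germ
\begin{equation*}
\{(z,s,t)\in\C^{n_1}\times\Gamma_1\times\Gamma_2:(z,t)\in\sM,\ (s,t)\in\sM\}.
\end{equation*}
On this germ $z=0$ implies $s=t=0$, while $s=0$ implies $t=0$ and $(z,0)\in\sM$. So $A_1$ is analytic and finite over $\C^{n_1}$, and its fibers have the stated dimension. The same is clear for $A_2$. The right side of \eqref{eq:rect} is closed, so \eqref{eq:rect} follows from \eqref{rect:i}. Finally, both projections are submersions on $\sM^\circ$, so the components of $A_i$ of dimension less than $n_i$ can be discarded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The conclusions are open conditions on $q$. We may therefore replace $q$, finitely many times, by a nearby point of $\sY$ and shrink the neighborhood. We call this \emph{moving} $q$. For \eqref{hull:i} it suffices to prove that $\hY\subset\sM$ and that \eqref{eq:verdier} holds with $\sN=\hY$. If $\sM$ is a finite union of varieties of the same pure dimension, we can treat them separately, and by moving $q$ we can discard those that do not contain $\sY$.

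\emph{Step 1: Reductions.} We may assume that $\sM$ is irreducible in a small neighborhood of $q$. If $\pi_i|_\sM$ has rank $n_i-1$, then $\pi_i(\sM)\subset V_i$ by Lemma~\ref{lemma:rank}, and we replace $\C^{n_i}$ by $V_i$. If now $V_i$ is open in the $i$th factor, we replace that factor and $\sM$ by their products with $\C$, and $\sY$ by $\sY\times\{0\}$. So we may assume that $\pi_i|_\sM$ has rank $n_i$, and that
\begin{equation*}
V_1=\{x=0\},\quad V_2=\{x^*=0\}\qquad\text{in coordinates } z=(x,y),\ w=(x^*,y^*).
\end{equation*}
Let $d$ be the codimension of $\sM$; we may assume $d\ge1$. The points of $\sM$ at which the fiber of $\pi_1$ has dimension greater than $n_2-d$ form a proper subvariety. The large components of the fibers lie in this subvariety, so on each of its components $\pi_1$ has rank at most
\begin{equation*}
(n_1+n_2-d-1)-(n_2-d+1)=n_1-2 .
\end{equation*}
By Lemma~\ref{lemma:rank} it does not contain $\sY$. The same holds for $\pi_2$. After moving $q$, both fibers through $q$ have codimension $d$, and Lemma~\ref{lemma:rect} applies at $q$.

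\emph{Step 2: A parametrization.} Move $q$ so that, near $\pi_i(q)$, the cover $A_i\to\C^{n_i}$ is unbranched outside $V_i$. After the substitutions $x=\xi^N$ and $x^*=\eta^N$, for a suitable $N$, the two covers split into graphs. Hence $\sM$ is contained in a finite union of images of sets
\begin{equation} \label{eq:gg}
g(\xi,y)=g^*(\eta,y^*),
\end{equation}
where $g$ and $g^*$ are holomorphic maps to $\C^d$ whose fibers have codimension $d$. Moving $q$, we keep only the sets that contain $\sY$.

Consider one of them. Use $y'=\alpha$ and $y^{*\prime}=\beta$ as the first $\ell$ coordinates in $y=(y',y'')$ and $y^*=(y^{*\prime},y^{*\prime\prime})$. Then $g(0,y)=\phi(y')$ and $g^*(0,y^*)=\phi(y^{*\prime})$ for some map $\phi$. After moving $q$ and changing coordinates in $\C^\ell$ and $\C^d$, we have $\phi(y')=(y_1,\dots,y_r,0,\dots,0)$. The fibers of $g(0,\cdot)$ have dimension $n_1-1-r\le n_1-d$, so $r=d$ or $r=d-1$.

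If $r=d-1$, then after moving $q$ the last equation in \eqref{eq:gg} reads $\xi^au=\eta^bu^*$, with $a,b\ge1$ and units $u(\xi,y)$, $u^*(\eta,y^*)$. Replace $\xi$ by $\xi^b$ and $\eta$ by $\eta^a$. The equation then splits into finitely many equations of the form $\xi u=\eta u^*$ with new units, and we consider one of them.

We now take $g_1,\dots,g_r$ as coordinates in place of $y_1,\dots,y_r$ and, if $r=d-1$, take $\xi u$ in place of $\xi$. We do the same in the second factor. Our set becomes the linear space
\begin{equation}
\tM=\{y_j=y_j^*\text{ for }j\le r,\ \text{ and }\xi=\eta\text{ if }r=d-1\}.
\end{equation}
It is mapped to $\C^{n_1}\times\C^{n_2}$ by a finite map $\Pi=\Pi_1\times\Pi_2$. Here $\Pi_1(0,y)=(0,y)$, the $x$-component of $\Pi_1$ is a unit times a power of $\xi$, and $\Pi_1$ preserves $y_j$ for $j>r$. The map $\Pi_2$ has the same form. Each $\Pi(\tM)$ is an irreducible germ of dimension $\dim\sM$ and contains $\hY$. Thus $\sM$ is a union of such germs, and we may assume that $\sM=\Pi(\tM)$.

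\emph{Step 3: Verdier's condition.} We write $A\lesssim B$ if $A\le CB$ near the base point. The manifold $\hY$ is the zero set of the linear map $\nu=(x,x^*,y'-y^{*\prime})$. On $\tM$ we use the variables
\begin{equation*}
\xi,\quad\eta,\quad e=(y_j-y_j^*)_{r<j\le\ell},\quad s=(y,y^{*\prime\prime}),
\end{equation*}
and we regard $s$ as a point of $\hY$. The restriction of $\nu\circ\Pi$ to $e=0$ has the form
\begin{equation*}
\Delta=\gamma(\xi,s)-\gamma^*(\eta,s).
\end{equation*}
The map $\gamma$ depends only on $\xi$ and $\pi_1(s)$, and vanishes for $\xi=0$. The map $\gamma^*$ depends only on $\eta$ and $\pi_2(s)$, and vanishes for $\eta=0$. The components of $\nu\circ\Pi-\Delta$ lie in the ideal generated by $e$, and the entries of $e$ are among the components of $\nu\circ\Pi$. Hence $\abs{e}+\abs{\Delta}\lesssim\abs{\nu\circ\Pi}$. We claim that for a suitable choice of the parameters $\xi$ and $\eta$,
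\begin{equation} \label{eq:claim}
\abs{\partial_s\Delta}\lesssim\abs{\Delta}.
\end{equation}
Given the claim, $\abs{\nu(\partial_s\Pi)}\lesssim\abs{\nu\circ\Pi}$. The vectors $\partial_{s_k}\Pi$ are tangent to $\sM$ at its regular points, and they tend to a basis of $T_q\hY$ at the base point. So \eqref{eq:verdier} follows.

To prove the claim, first fix a constant $\omega$ and put $\Delta_\omega=\gamma(\xi,s)-\gamma^*(\omega\xi,s)$. The $x$-component shows that $\Delta_\omega\not\equiv0$. Each Taylor coefficient of $\Delta_\omega$ in $\xi$ has the form $c(\pi_1(s))-c^*(\pi_2(s))$. By \eqref{eq:hull}, the first coefficient that does not vanish identically on $\hY$ does not vanish identically on $\sY$. After moving $q$, therefore, $\Delta_\omega$ is a power of $\xi$ times a nonvanishing map, and
\begin{equation} \label{eq:omega}
\abs{\partial_s\Delta_\omega}\lesssim\abs{\Delta_\omega}.
\end{equation}
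If $r=d-1$, then $\Delta=\Delta_1$ and the claim is proved.

Let $r=d$. Replacing $\xi$ and $\eta$ by powers and moving $q$, we can assume that $\gamma/\xi^a$ and $\gamma^*/\eta^a$ are holomorphic and nonvanishing for one and the same $a\ge1$. Choose a linear form $\Lambda$ that annihilates neither of their values at the base point. After multiplying $\xi$ by a unit depending on $(\xi,\pi_1(s))$, and $\eta$ by a unit depending on $(\eta,\pi_2(s))$, we have $\Lambda\gamma=\xi^a$ and $\Lambda\gamma^*=\eta^a$. These changes preserve the form of $\Delta$, so we may assume \eqref{eq:omega} for all $a$th roots of unity $\omega$.

Given $(\xi,\eta)$, choose the root $\omega$ that minimizes $\abs{\eta-\omega\xi}$. For every other root $\omega'$ we have $\abs{\xi}+\abs{\eta}\lesssim\abs{\eta-\omega'\xi}$. So $E=\Delta-\Delta_\omega=\gamma^*(\omega\xi,s)-\gamma^*(\eta,s)$ satisfies
\begin{equation*}
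\abs{E}+\abs{\partial_sE}\lesssim\abs{\eta-\omega\xi}(\abs{\xi}+\abs{\eta})^{a-1}\lesssim\abs{\eta^a-\xi^a}=\abs{\Lambda\Delta}\lesssim\abs{\Delta}.
\end{equation*}
Together with \eqref{eq:omega} this gives \eqref{eq:claim}, and \eqref{hull:i} is proved.

\emph{Step 4: Proof of \eqref{hull:ii}.} Let $\sM$ be nonsingular at $q$. At a point of $\hY$, the rank of $\pi_1|_\sM$ is at least $\dim V_1$ and at most the generic rank. So there is nothing to prove about $\kappa_1$ unless $V_1=\{x=0\}$ is a hypersurface and the generic rank is $n_1$. In that case the rank at a point of $\hY$ equals $n_1$ exactly when $x|_\sM$ vanishes there to order one. The reductions of Step~1 do not affect this order. By Step~2, the set
\begin{equation*}
\sM'=\sM\cap\{x=0\}=\Pi(\tM\cap\{\xi=0\})
\end{equation*}
is irreducible, so the order of $x|_\sM$ is a fixed multiple of the multiplicity of $\sM'$. Moreover $\sM'$ is flat. Indeed, $\tM\cap\{\xi=0\}$ is flat, and on each of its two projections the corresponding $\Pi_i$ is generically an immersion. Applying \eqref{hull:i} to $\sM'$ and moving $q$, we find that the multiplicity of $\sM'$ is constant on $\hY$. The argument for $\kappa_2$ is the same.
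\end{proof}

\section{Levi-flat strata} \label{section:strata}

We now apply Theorem~\ref{thm:hull} to the canonical stratification.

\begin{thm} \label{thm:main}
Let $(X,0)$ be a Levi-flat real-analytic germ of any codimension in $\C^n$. In a neighborhood of $0$, the canonical stratification is a Whitney stratification of $X$ by CR submanifolds, and each stratum is either Levi-flat or locally contained in a complex submanifold of codimension $2$. In particular:
\begin{enumerate}[(i)]
\item Every stratum of dimension at least $2n-4$ is Levi-flat.
\item If $n\le3$, then every stratum is Levi-flat.
\end{enumerate}
\end{thm}

\begin{proof}
Call an irreducible subvariety of $U\times U$ \emph{large} if both projections have rank at least $n-1$ on it. We show by descending induction on $j$ that the large components of $\sX_j$ are flat. This holds for $\sX$ itself.

Let $\sY$ be a large component of $\sX_{j-1}$. Only finitely many components $\sM$ of the $\sX_i$, $i\ge j$, contain $\sY$. They are large by Lemma~\ref{lemma:rank}, and hence flat. Choose a regular point $q$ of $\sX_{j-1}$ on $\sY$ that lies on no other component of these $\sX_i$, and at which Theorem~\ref{thm:hull} holds for every such $\sM$. All points of $\hY$ near $q$ resemble $q$. By Lemma~\ref{lemma:resemble}, $\hY\subset\sX_{j-1}$ near $q$. Thus $\sY=\hY$ near $q$, and $\sY$ is flat.

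A stratum $S$ of dimension $j$ consists of real points of $\sS_j$ lying on one component $\sY$ of $\sX_j$. If $\sY$ is large, then $S$ is Levi-flat. Otherwise, as the two ranks agree by symmetry, $S$ lies locally in the complex manifold $\pi_1(\sS_j)$, of dimension at most $n-2$. A CR submanifold that is not Levi-flat cannot be open in a complex manifold and cannot lie in a complex curve. This gives (i) and (ii).
\end{proof}

\begin{remark}
The proof uses only that $\sX$ is flat and $\sigma$-invariant. The stratification is therefore global whenever $X$ is the set of real points of such a subvariety of a neighborhood of $\{w=\bar z\}$, for instance when $X$ is coherent and Levi-flat at every point.
\end{remark}

\section{Strata of finite rank} \label{section:rank}

For hypervarieties we can also describe the strata that lie in complex codimension 2. The rank of an algebraic Levi-flat hypervariety was studied by Lebl in \cite{L12}.

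\begin{thm} \label{thm:rank}
Let $(H,0)$ be a Levi-flat hypervariety in $\C^n$. In a neighborhood of $0$, every stratum of the canonical stratification of $H$ has finite rank on a dense open subset.
\end{thm}

We first treat $H$ itself. At a nondicritical point, the next proposition is essentially the multivalued first integral of Shafikov and Sukhov \cite{SS}. For hypervarieties tangent to a holomorphic foliation, compare Cerveau and Lins Neto \cite{CL}.

\begin{prop} \label{prop:resultant}
Let $\sH$ be the complexification of an irreducible Levi-flat hypervariety $(H,0)$. There are polynomials $P(z,T)$ and $P^*(w,T)$ in $T$, with holomorphic coefficients near $0$, whose resultant $R(z,w)$ is not identically zero and vanishes on $(\sH,0)$.
\end{prop}

\begin{proof}
Take $\sH$ irreducible in $U\times U$, and let $\rho$ generate its ideal. By $\sigma$-invariance, $\sH$ is not the preimage of a hypersurface under $\pi_1$ or $\pi_2$, so both projections have rank $n$.

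If $\rho(\cdot,0)\not\equiv0$, then Lemma~\ref{lemma:rect} applies with $d=1$. Let $P$ and $P^*$ be the Weierstrass polynomials of $A_1$ and $A_2$. Their resultant defines the right side of \eqref{eq:rect}, which has dimension at most $2n-1$, and we are done. So assume that $\sH$ contains $U\times\{0\}$, and hence also $\{0\}\times U$.

Let $I$ be the ideal sheaf, in the variable $w$, generated by the Taylor coefficients of $\rho$ in $z$, and let $a_0,\dots,a_m$ generate it near $0$. Its zero set contains $0$ and has codimension at least 2, so $I$ is not principal at $0$. Let $b\colon W\to U$ be a principalization of $I$ by blow-ups over a neighborhood of $0$, with $W$ nonsingular. Then $I\sO_W$ is the pullback of $\sO(1)$ under the holomorphic map $[a_0\circ b:\dots:a_m\circ b]$. This map is not constant on the connected projective variety $b^{-1}(0)$. Otherwise, for some $k$, all $a_i/a_k$ would be bounded near $0$, hence holomorphic, and $I$ would be principal. So there is an irreducible curve $C\subset b^{-1}(0)$ on which the line bundle $I\sO_W$ has positive degree.

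Regard $\rho(z,b(t))$ as a section $\tilde\rho(z,t)$ of this line bundle. By construction, $\tilde\rho(\cdot,t)\not\equiv0$ for every $t\in W$. Hence no component of $\widetilde\sH=\{\tilde\rho=0\}$ lies over the exceptional set, and $\widetilde\sH$ is flat. Each $\tilde\rho(z,\cdot)$ has a zero on $C$. Therefore $\widetilde\sH\cap(U\times C)$ has an $n$-dimensional component $A$ that projects onto $U$, and $A$ is not of the form $U\times\{t\}$. Near a general point of $A$, the curve $C$ is nonsingular and $\widetilde\sH\cap(U\times C)$ is the graph of a nonconstant map $z\mapsto t(z)$. Apply Lemma~\ref{lemma:rect}\eqref{rect:i} to $\widetilde\sH$ at this point, in coordinates in which $\Gamma_2=C$. It shows that $t(z)$ is locally constant on the general fibers of the second projection.

Choose a finite map $\chi\colon C\to\bP^1$ and put $f=\chi\circ t$. The image of $A$ in $U\times\bP^1$ is a hypersurface, and so it is defined by a polynomial $P(z,T)$ with coefficients in $\sO(U)$. We have found a connected open subset of $\sH_{\mathrm{reg}}$ on which $f(z)$ is nonconstant, and is locally constant on the fibers of $\pi_2$. Let $\sG$ be the irreducible component of
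\begin{equation*}
\{(z,w,T)\in\sH\times\bP^1:P(z,T)=0\}
\end{equation*}
that contains the graph of $f$ over this open subset. The map $F(z,w,T)=(w,T)$ has rank $n$ on $\sG$. By properness, $\sG$ projects onto $\sH$.

Now we use that $\sH\supset\{0\}\times U$. The subvariety $\sG\cap\{z=0\}$ of $U\times\bP^1$ has a component $B$ that projects onto $U$. The map $F$ is the identity on $B$, so Lemma~\ref{lemma:rank} shows that $\dim B=n$ and $F(\sG)\subset B$. Let $P^*(w,T)$ define $B$. The polynomials $P$ and $P^*$ have a common root at each point of $\sH$, so $R=0$ on $\sH$. If $R$ vanished identically, then for a fixed general $z$, one of the roots $c$ of $P(z,\cdot)$ would satisfy $P^*(\cdot,c)\equiv0$. Then $B=U\times\{c\}$, which is impossible because $f$ is not constant.
\end{proof}

Let $\sR$ be the ring of finite sums $\sum a_k(z)b_k(w)$ with $a_k,b_k\in\sO(U)$. It is closed under differentiation. That geometric constructions tend to stay within such a ring is a principle due to Gabrielov \cite{G}. For the canonical stratification we obtain this from automorphisms of the field $\C$.

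\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For an irreducible subvariety $\sY\subset U\times U$, let $J(\sY)$ be the ideal of the elements of $\sR$ that vanish on $\sY$. Call $\sY$ \emph{admissible} if it is a component of the zero set of $J(\sY)$. It is then a component of the zero set of finitely many elements of $\sR$. Let $\sX$ be the complexification of $H$. By Proposition~\ref{prop:resultant}, its components are admissible if $U$ is small. We show by descending induction that the components of every $\sX_j$ are admissible.

Let $\sY$ be a component of $\sX_{j-1}$, and let $\sY^+\supset\sY$ be a component of the zero set of $J(\sY)$. For each component $\sM\supset\sY$ of an $\sX_i$, $i\ge j$, choose a finite tuple $F_\sM$ in $\sR$ whose zero set has $\sM$ as a component. Let $\sR_0$ be the countable $\mathbb{Q}$-algebra generated by all derivatives of these functions. By Baire's theorem there is a point $q\in\sY$, lying on no other component of these $\sX_i$, such that evaluation at $q$ has kernel $\sR_0\cap J(\sY)$ on $\sR_0$. Since $J(\sY^+)=J(\sY)$, evaluation at $q'$ has the same kernel for a dense set of points $q'\in\sY^+$. We claim that such a point $q'$ resembles $q$ if it is close to $q$.

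An isomorphism between countable subfields of $\C$ extends to an automorphism of $\C$. Hence there is a field automorphism $\tau$ with $\tau(h(q))=h(q')$ for all $h\in\sR_0$. Acting on coefficients, $\tau$ gives an isomorphism between the rings of formal power series at $q$ and at $q'$. It commutes with differentiation and takes the Taylor series of $F_\sM$ at $q$ to the Taylor series at $q'$.

The branches of $Z=\{F_\sM=0\}$ at a point correspond to the minimal primes of the formal ideal. Their dimensions and the numbers $\kappa$ are computed algebraically from these primes. So are the numbers $\mu$, because the ideal of a polar variety is obtained from Jacobian minors by saturation, and we can choose a linear map that is general at $q$ and whose conjugate by $\tau$ is general at $q'$. We get a bijection between the branches of $Z$ at $q$ and at $q'$ that preserves dimension, $\mu$, and $\kappa$.

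Let $Z_1,\dots,Z_p$ represent the branches at $q$. For $q'$ near $q$, semicontinuity gives $\mu(Z_k,q')\le\mu(Z_k,q)$ in each entry. By additivity, the sums over all $Z_k$ of a given dimension are equal at $q$ and $q'$. So equality holds for each $k$. In particular every $Z_k$ passes through $q'$, and it is irreducible there because $Z$ has exactly $p$ branches at $q'$. The same comparison of sums now gives $\kappa(Z_k,q')=\kappa(Z_k,q)$. Near $q$, the variety $\sM$ is a union of some of the $Z_k$, and the claim follows. By Lemma~\ref{lemma:resemble}, $\sY^+\subset\sX_{j-1}$. Thus $\sY=\sY^+$ is admissible.

It remains to find defining functions with independent differentials. Let $\sY$ be admissible, and let $c$ be the maximal rank on $\sY$ of the differentials of the elements of $J(\sY)$. Outside a proper subvariety of $\sY$, this rank is attained and the zero set of $J(\sY)$ coincides locally with $\sY$. At such a point $q$, choose $R_1,\dots,R_c\in J(\sY)$ with independent differentials, and let $\sN$ be their zero set. By Cramer's rule, $T\sN$ is spanned near $q$ by vector fields $L$ such that $Lh$ is a minor of order $c+1$ of the Jacobian of $(R_1,\dots,R_c,h)$. By the maximality of $c$, these fields preserve $J(\sY)$. Hence the elements of $J(\sY)$ vanish to infinite order on $\sN$ at $q$, and $\sN=\sY$ near $q$.

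A stratum $S$ is maximally totally real in the component $\sY$ that contains it, so such points $q$ fill a dense open subset of $S$. There we can choose defining functions of $S$ among the real and imaginary parts of the $R_k(z,\bar z)$. Each is a Hermitian form in finitely many holomorphic functions, and we diagonalize it.
\end{proof}

\section{Levi-flat decompositions} \label{section:decomp}

If we give up the ordering of the pieces by dimension, then all of them can be made Levi-flat.

\begin{thm} \label{thm:decomp}
Let $(H,0)$ be a Levi-flat hypervariety in $\C^n$. There are a neighborhood $U$ of $0$ and complex subvarieties $U=V_n\supset V_{n-1}\supset\dots\supset V_{-1}=\emptyset$ such that each $V_k\setminus V_{k-1}$ is empty or a $k$-dimensional complex manifold, and each $H\cap(V_k\setminus V_{k-1})$ has a Levi-flat Whitney stratification with finitely many semianalytic strata. In particular, $H\cap U$ is a finite disjoint union of Levi-flat CR submanifolds.
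\end{thm}

The following corollary answers, for germs, the question on umbrella handles in \cite{L13}.

\begin{cor} \label{cor:handle}
Let $(H,0)$ be an irreducible Levi-flat hypervariety. In a neighborhood of $0$, the set $H$ is Levi-flat wherever it is a CR submanifold, of any dimension.
\end{cor}

\begin{proof}
In every open subset of such a submanifold, one of the finitely many pieces in Theorem~\ref{thm:decomp} has an interior point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $(V,0)$ be an irreducible complex germ, let $V^*=\{\bar z:z\in V\}$, and let $\sH_V=\sH\cap(V\times V^*)$, where $\sH=\{\rho=0\}$ is the complexification of $H$ and $\rho$ is reduced. The set of real points of $\sH_V$ is $H\cap V$. We will find a proper subvariety $V'\subset V$, containing the singular set of $V$, outside which the canonical stratification defined by $\sH_V$ is Levi-flat. This suffices. We define $V_{k-1}$ as the union of the singular set of $V_k$, its components of dimension less than $k$, and the sets $V'$ for its $k$-dimensional components $V$. The resulting strata are semianalytic, so they are finite in number once we shrink $U$.

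If $\sH_V=V\times V^*$, we take the singular set for $V'$. Otherwise, let $R=\rho h$ be the product of the resultants that Proposition~\ref{prop:resultant} gives for the components of $H$. For general vectors $a,b\in\C^n$, expand $R(z+\epsilon a,w+\epsilon b)$ in powers of $\epsilon$, with $(z,w)\in V\times V^*$. Let $R_0$ be the first coefficient that does not vanish identically. Since $\rho\not\equiv0$ on the irreducible variety $V\times V^*$, the coefficient $R_0$ is a multiple of $\rho$ there. So it vanishes on $\sH_V$.

Let $K$ and $K^*$ be algebraic closures of the fields of meromorphic germs on $V$ and $V^*$. By the Newton--Puiseux theorem, the roots of $P(z+\epsilon a,T)$ and $P^*(w+\epsilon b,T)$ are formal Puiseux series in $\epsilon$ over $K$ and $K^*$. Write each resultant as a product of leading coefficients and differences of roots, and take the lowest order terms. As $K\otimes_\C K^*$ is an integral domain, we obtain
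\begin{equation} \label{eq:factor}
R_0=p(z)\,p^*(w)\prod_k\bigl(c_k(z)-c_k^*(w)\bigr),
\end{equation}
where $p,c_k\in K$, $p^*,c_k^*\in K^*$, and no factor is zero. The elements $p$, $c_k$, $\overline{p^*(\bar z)}$, and $\overline{c_k^*(\bar z)}$ are finitely valued meromorphic functions on $V$. Choose $V'$ so that on $V\setminus V'$ all their branches are holomorphic, the branches of $p$ and $\overline{p^*(\bar z)}$ do not vanish, and every tuple of branches has locally constant rank. This is possible because the Jacobian minors involved are finitely many further elements of $K$.

Let $z_0\in H\cap(V\setminus V')$. By \eqref{eq:factor}, near $(z_0,\bar z_0)$ the hypersurface $\sH_V$ of $V\times V^*$ is a union of nonsingular hypersurfaces
\begin{equation*}
f_k(z)=\overline{g_k(\bar w)},\qquad k=1,\dots,m,
\end{equation*}
all passing through that point, and the holomorphic map $F=(f_1,g_1,\dots,f_m,g_m)$ has constant rank on $V$. Let $S$ be the stratum through $z_0$. The canonical stratification is invariant under the local automorphisms of $V$ that preserve $F$. Hence $S$ is locally a union of fibers of $F$.

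On the other hand, the multiplicity of $\sH_V$ is constant along $S$. So $f_k=\bar g_k$ on $S$ near $z_0$ for every $k$. A vector of type $(1,0)$ tangent to $S$ therefore annihilates all $f_k$ and $g_k$. We conclude that $T^{1,0}S=\ker dF$, and $S$ is Levi-flat.
\end{proof}

\section{Failure of Levi-flat stratification} \label{section:failure}

Call a real-analytic submanifold $M\subset H$ of dimension $e$ \emph{unavoidable} if $M\cap U'\subset X_e$ for every open set $U'$ and every stratification $(X_j)$ of $H\cap U'$. No Whitney, frontier, or CR condition is imposed here. Since $X_{e-1}$ is closed and has $e$-dimensional measure zero, a dense open subset of $M\cap U'$ is then open in the $e$-dimensional strata.

\begin{thm} \label{thm:counter}
In coordinates $(z_1,z_2,\lambda,u)\in\C^4$, let
\begin{equation*}
f_1=\lambda,\qquad f_2=u+\lambda z_1,\qquad f_3=i(u-\lambda z_1),\qquad f_4=\lambda(1+z_2)-iz_1u .
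\end{equation*}
Then $H=\{\prod_{j=1}^4\Im(f_j^2)=0\}$ is a Levi-flat hypervariety in which the strictly pseudoconvex manifold
\begin{equation*}
Y=\{\Im z_2=\abs{z_1}^2,\ \lambda=u=0\}
\end{equation*}
is unavoidable near $0$. For $n\ge4$, every stratification of $H\times\C^{n-4}$ near $0$ has a stratum of dimension $2n-5$ that is not Levi-flat.
\end{thm}

\begin{thm} \label{thm:universal}
Let $M\subset\C^m$ be a real-analytic submanifold of finite rank at $0$. Then for some $n>m$ there is a finite union $H$ of nonsingular Levi-flat hypersurfaces near $0\in\C^n$ in which $M\times\{0\}$ is unavoidable.
\end{thm}

Conversely, Theorem~\ref{thm:rank} shows that an unavoidable submanifold of a Levi-flat hypervariety has finite rank on a dense open subset. So \emph{at a general point, the unavoidable strata of Levi-flat hypervarieties are exactly the manifolds of finite rank.}

\begin{lemma} \label{lemma:force}
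Let $H\subset\C^n$ be a real-analytic subvariety of dimension $2n-1$.
\begin{enumerate}[(i)]
\item \label{force:i} Let $Z,Z'$ be unavoidable of dimension $e+1$, and let $M\subset Z\cap Z'$ have dimension $e$. If the germs of $Z$ and $Z'$ differ at each point of $M$, then $M$ is unavoidable.
\item \label{force:ii} If a dense open subset of a submanifold $Z\subset H$ is locally a transversal intersection of nonsingular hypersurfaces contained in $H$, then $Z$ is unavoidable.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of $M\setminus X_e$, both $Z$ and $Z'$ would be open in the manifold $X_{e+1}\setminus X_e$, and their germs would agree. This proves \eqref{force:i}. By \eqref{force:i} and induction on the number of hypersurfaces, a transversal intersection is unavoidable. Then \eqref{force:ii} follows because the sets $X_j$ are closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
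Near $0$, the set $H$ is the union of the eight nonsingular Levi-flat hypersurfaces $\Im f_j=0$ and $\Re f_j=0$. The three hypersurfaces $\Im f_j=0$, $j\le3$, meet transversally in $\{\lambda\in\R,\ u=\lambda\bar z_1\}$. On this manifold $\Im f_4=\lambda(\Im z_2-\abs{z_1}^2)$. So the 4-dimensional manifold
\begin{equation*}
Z=\{\Im z_2=\abs{z_1}^2,\ \lambda\in\R,\ u=\lambda\bar z_1\}
\end{equation*}
is a transversal intersection where $\lambda\ne0$, and it is unavoidable. The rotation $(z,\lambda,u)\mapsto(z,i\lambda,iu)$ preserves $H$, so the image $Z'$ of $Z$ is unavoidable as well. As $Z\cap Z'=Y$, Lemma~\ref{lemma:force} shows that $Y$ is unavoidable. The same argument applies to the products with $\C^{n-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $M$ be defined by the functions $r_k=\sum_{j=1}^N\epsilon_{kj}\abs{\Phi_j(z)}^2$, where $\epsilon_{kj}\in\{0,\pm1\}$ and the $dr_k$ are independent. In coordinates $(z,\lambda,u)\in\C^m\times\C\times\C^N$, consider the holomorphic functions
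\begin{equation*}
\lambda,\qquad u_j+\lambda\Phi_j,\qquad i(u_j-\lambda\Phi_j),\qquad h_k=\lambda+i\lambda\sum_j\epsilon_{kj}\Phi_ju_j .
\end{equation*}
Each has nonzero differential at $0$, so its imaginary part defines a nonsingular Levi-flat hypersurface. Let $H$ be the union of these hypersurfaces and of their images under $(z,\lambda,u)\mapsto(z,i\lambda,iu)$.

The first $2N+1$ hypersurfaces meet transversally in $\{\lambda\in\R,\ u=\lambda\overline{\Phi(z)}\}$, and on this manifold $\Im h_k=\lambda^2r_k$. Hence $Z=\{z\in M,\ \lambda\in\R,\ u=\lambda\overline{\Phi(z)}\}$ is a transversal intersection where $\lambda\neq0$. Both $Z$ and its rotated copy $Z'$ are unavoidable of dimension $\dim M+1$, and $Z\cap Z'=M\times\{0\}$. We conclude by Lemma~\ref{lemma:force}.
\end{proof}

\section{Examples} \label{section:examples}

\begin{example}
The hypervariety in Theorem~\ref{thm:counter} can be replaced by one that is irreducible as an algebraic set. Put $f_{4+j}=if_j$ for $j\le4$, and consider the equation
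\begin{equation*}
\sum_{j=1}^8\frac{f_j(z,\lambda,u)}{t-j}=1 .
\end{equation*}
Solving for $u$ gives a rational map $\C^3\times\R\dashrightarrow\C^4$ in the variables $(z,\lambda,t)$. The Zariski closure $H'$ of its image is an irreducible algebraic Levi-flat hypersurface. After clearing denominators, the equation has near the origin the roots $t=j+\tilde f_j$, where $\tilde f_j$ is $f_j$ times a unit that equals $1$ on $\{\lambda=u=0\}$. So $H'$ contains the eight hypersurfaces $\Im\tilde f_j=0$.

After the substitution $u=\lambda u'$, the functions $\tilde f_1$ and $\tilde f_j/\tilde f_1$, $j=2,3,4$, are holomorphic coordinates near $(z,\lambda,u')=0$. On $\lambda=0$ they agree with $f_1$ and $f_j/f_1$. The set where they are real is mapped diffeomorphically onto a 4-dimensional manifold $Z\supset Y$, which is a transversal intersection where $\lambda\ne0$. The functions $\tilde f_5,\dots,\tilde f_8$ give a second such manifold $Z'$. The form $d\lambda$ maps $T_0Z$ onto $\R$ and $T_0Z'$ onto $i\R$. By Lemma~\ref{lemma:force}, $Y$ is unavoidable in $H'$ near $0$.
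\end{example}

\begin{example}
Let $X\subset\C^4$ be the submanifold given by
\begin{equation*}
\Im z_2=\abs{z_1}^2,\qquad u=\lambda\bar z_1 .
\end{equation*}
It is the diffeomorphic image of $\R^3\times\C$ under the holomorphic map
\begin{equation*}
(x,\lambda)\mapsto\bigl(x_1+ix_2,\ x_3+i(x_1^2+x_2^2),\ \lambda,\ \lambda(x_1-ix_2)\bigr),
\end{equation*}
whose Jacobian is a nonzero constant times $\lambda$. Thus $X$ is generic and Levi-flat where $\lambda\neq0$, and its CR singular set is the manifold $Y$ of Theorem~\ref{thm:counter}. This set has dimension $2n-5$ and CR dimension $n-3$, and it meets each leaf in one point. So the CR singular set need not be Levi-flat in the case left open in \cite[Section~5]{LMSSZ}.

The example also shows that Theorem~\ref{thm:decomp} fails in codimension 3. A holomorphic function that is real on an open subset of $Y$ is locally constant on $\C^2\times\{0\}$. Hence a Levi-flat manifold that contains an open subset of $Y$ contains an open subset of $\C^2\times\{0\}$, and it cannot lie in $X$. We do not know whether Theorem~\ref{thm:decomp} holds in codimension~2.
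\end{example}

\end{document}
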